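\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\KF}{\mathsf{KF}}
\newcommand{\PKF}{\mathsf{PKF}}
\newcommand{\FDE}{\mathsf{FDE}}
\newcommand{\SI}{\mathsf{SI}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Sent}{\mathsf{Sent}}
\newcommand{\CT}{\mathsf{ClTerm}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cor}[1]{\ulcorner #1\urcorner}
\newcommand{\ud}[1]{\underset{\cdot}{#1}}
\newcommand{\Then}{\Rightarrow}
\newcommand{\sse}{\leftrightarrow}
\newcommand{\cat}{{}^\frown}
\newcommand{\half}{\tfrac12}
\newcommand{\nil}{\langle\rangle}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{fact}[definition]{Fact}
\newtheorem{remark}[definition]{Remark}

\title{$\KF$, $\PKF$, and Significant Inferences:\\ A Short Proof and a Correction}
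\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castaldo and Stern pair twelve variants of the truth theory Kripke-Feferman ($\KF$) with twelve variants of Partial Kripke-Feferman ($\PKF$). Their main theorem states that, in each pair, the sequents derivable in the non-classical theory are the provably true inferences of the classical one. We prove this for the eight pairs with restricted or internal induction by a single canonical model construction, without cut elimination. For the four pairs with full induction the theorem is false, and we give a counterexample. We then correct these four pairs in two ways: by weakening the classical member, and by giving the non-classical member transfinite induction for inferences.
\end{abstract}

\section{Introduction}

The fixed points of \citet{Kri} can be described in classical logic, as in the theory $\KF$ of \citet{Fef91}, or in their own non-classical logic, as in the theory $\PKF$ of \citet{HH}. \citet{Rei} proposed to regard $\KF$ as an instrument whose significant output is what it proves to be true, and asked for an independent axiomatization of that output. This is \textsc{Reinhardt's Challenge}.

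For sentences, the answer depends on induction. Halbach and Horsten showed that $\PKF$ misses some sentences that $\KF$ proves true. \citet{HN} showed that the difference vanishes when induction is restricted to arithmetic. \citet{Nic} matched the remaining forms of induction, pairing $\KF$ itself with $\PKF^+$, the extension of $\PKF$ by transfinite induction below $\varepsilon_0$.

\citet{CS} pass from sentences to inferences. For four logics and three forms of induction they specify a pair $(\PKF^\circ,\KF^\circ)$, and their Proposition~4.15 states that
\begin{equation}\label{main}
\PKF^\circ\vdash\Gamma\Then\Delta\quad\text{iff}\quad\KF^\circ\vdash T\cor\Gamma\Then T\cor\Delta .
\end{equation}
They obtain the left-to-right direction from the earlier papers. For the converse they use partial cut elimination, inversion and a case analysis of derivations, and for full induction also an infinitary calculus.\footnote{All references are to the arXiv version of May 2020. We have not compared it with the journal version.}

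We prove both directions at once. If $\neg Tx$ is treated as a predicate in its own right, every rule of $\PKF^\circ$ can be read as a classical axiom. Because the rules allow side formulae, the calculus is complete for these axioms, and on inspection they are the axioms of a $\KF$-like theory. This gives \eqref{main} for the eight pairs with restricted or internal induction (Proposition~\ref{challenge}).

We do not prove \eqref{main} for the other four pairs, because there it is false (Proposition~\ref{false}). The classical partner of $\PKF^+$ turns out to be a proper subtheory of $\KF$, with transfinite induction for positive formulae only. To capture the inferences of $\KF$ itself, one can let transfinite induction apply to sequents (Proposition~\ref{repair}). This last result is the only one for which we use cut elimination. Our counterexample has a non-empty antecedent, so it does not affect Nicolai's theorem on sentences.

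The tools are borrowed. The separate predicate for negation comes from \citet{Gil} and \citet{Fef84}, and the canonical model from the deduction chains of \citet{Sch}. We claim no novelty for comparing $\KF$ and $\PKF$ through their models; the closest earlier result is that of \citet{HN}. The counterexample adapts retagging \citep{Ste} and the use of partially generic objects over nonstandard models \citep{PW}.

\subsection{Plan of the paper}
Sections~\ref{prelim} and~\ref{theories} fix the calculi and the theories. Section~\ref{short} contains the short proof. The counterexample is in Section~\ref{counter} and the stronger induction principle in Section~\ref{fix}. Section~\ref{grp} checks that Castaldo and Stern's solution of the \textsc{Generalized Reinhardt Problem} survives.

\section{Preliminaries}\label{prelim}

\subsection{Language and notation}
The language of $\PA$ has symbols for the primitive recursive functions, and $=$ is its only relation symbol. $\mathcal L_T$ adds the predicate $T$. The primitive logical constants are $\neg,\land,\forall$, and free and bound variables are kept distinct. A formula is \emph{positive} (\emph{negative}) if every occurrence of $T$ in it lies under an even (odd) number of negations.

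We identify expressions with their codes. $\Sent$, $\CT$ and $\mathsf{Var}$ define the sentences, closed terms and variables. A dot under a symbol marks the corresponding operation on codes, $\dot x$ is the numeral of $x$, and $x[y/v]$ is substitution. The value of a closed term $x$ is $\val(x)$; we read $T(\val(x))$ as $\exists y(y=\val(x)\land Ty)$, and similarly elsewhere. We put $T\cor\Gamma:=\{T\cor{\varphi(\dot{\vec x})}\mid\varphi(\vec x)\in\Gamma\}$. The relation $\prec$ is the well-ordering of a standard system of ordinal notations, and $a$ ranges over notations below $\varepsilon_0$.

Let $F$ be a new unary predicate. The translation $\varphi^+$ leaves atomic formulae and negated identities unchanged, commutes with $\land$ and $\forall$, and satisfies
\begin{align*}
(\neg Tt)^+&=Ft, & (\neg(\varphi\land\psi))^+&=(\neg\varphi)^+\lor(\neg\psi)^+,\\
(\neg\neg\varphi)^+&=\varphi^+, & (\neg\forall v\varphi)^+&=\exists v(\neg\varphi)^+.
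\end{align*}
If $\varphi$ is positive, $\varphi^+$ is classically equivalent to $\varphi$. A sequent $S$ is a pair $\Gamma\Then\Delta$ of finite sets of formulae, and $S^+$ is the formula $\bigwedge\Gamma^+\to\bigvee\Delta^+$.

\subsection{Sequent calculi}
We display rules without side formulae. In an application, any finite sets $\Gamma,\Delta$ may be added, on the left and right respectively, to all sequents of the rule at once. An initial sequent is a rule with no premises. The letter $u$ marks an eigenvariable, which may occur neither in the side formulae nor in $\varphi(v)$.

\begin{definition}
The \emph{basic rules} are those of $\FDE$ with classical identity. With $\lambda$ a literal, they are
\begin{gather*}
\lambda\Then\lambda\ (\mathrm{Id})\qquad
\frac{\Then\varphi\quad\varphi\Then}{\Then}\ (\mathrm{Cut})\qquad
\frac{t=t\Then}{\Then}\ (\mathrm{Ref})\qquad
\frac{\lambda(t)\Then}{s=t,\lambda(s)\Then}\ (\mathrm{Rep})\\[4pt]
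\frac{\Then s=t}{\neg\, s=t\Then}\qquad\frac{s=t\Then}{\Then\neg\, s=t}\qquad
\frac{\varphi\Then}{\neg\neg\varphi\Then}\qquad\frac{\Then\varphi}{\Then\neg\neg\varphi}\\[4pt]
\frac{\varphi,\psi\Then}{\varphi\land\psi\Then}\qquad
\frac{\Then\varphi\quad\Then\psi}{\Then\varphi\land\psi}\qquad
\frac{\neg\varphi\Then\quad\neg\psi\Then}{\neg(\varphi\land\psi)\Then}\qquad
\frac{\Then\neg\varphi,\neg\psi}{\Then\neg(\varphi\land\psi)}\\[4pt]
\frac{\varphi(t)\Then}{\forall v\varphi\Then}\qquad
\frac{\Then\varphi(u)}{\Then\forall v\varphi}\qquad
\frac{\neg\varphi(u)\Then}{\neg\forall v\varphi\Then}\qquad
\frac{\Then\neg\varphi(t)}{\Then\neg\forall v\varphi}.
\end{gather*}
A \emph{calculus} is a countable set of rules that contains the basic ones and is closed under substitution of terms for free variables and renaming of eigenvariables.
\end{definition}

The other three logics arise by adding one of the following rules, for atomic $\varphi,\psi$:
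\[
\frac{\Then\varphi}{\neg\varphi\Then}\ (\neg\mathrm L)\qquad
\frac{\varphi\Then}{\Then\neg\varphi}\ (\neg\mathrm R)\qquad
\frac{\psi\Then\quad\neg\psi\Then}{\varphi,\neg\varphi\Then}\ (\mathrm{GG}).
\]

\section{$\KF$-like and $\PKF$-like theories}\label{theories}

\begin{definition}[Truth axioms]
These are $(\mathrm{T0})$ $Tx\to\Sent(x)$ and the following equivalences, each asserted under the condition on its left:
\[
\begin{array}{lll}
(\mathrm{T1})&\CT(x),\CT(y):&T(x\ud=y)\sse\val(x)=\val(y)\\
&&T(\ud\neg(x\ud=y))\sse\val(x)\neq\val(y)\\
(\mathrm{T2})&\CT(x):&T(\ud Tx)\sse T(\val(x))\\
&&T(\ud\neg\ud Tx)\sse T(\ud\neg\val(x))\lor\neg\Sent(\val(x))\\
(\mathrm{T3})&\Sent(x):&T(\ud\neg\ud\neg x)\sse Tx\\
(\mathrm{T4})&\Sent(x\ud\land y):&T(x\ud\land y)\sse Tx\land Ty\\
&&T(\ud\neg(x\ud\land y))\sse T(\ud\neg x)\lor T(\ud\neg y)\\
(\mathrm{T5})&\Sent(\ud\forall v.x):&T(\ud\forall v.x)\sse\forall z\,T(x[\dot z/v])\\
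&&T(\ud\neg\ud\forall v.x)\sse\exists z\,T(\ud\neg x[\dot z/v])\\
(\mathrm{T6})&\mathsf{Var}(v),\CT(y),\Sent(\ud\forall v.x):&T(x[y/v])\sse T(x[\dot{\val(y)}/v]).
\end{array}
\]
\end{definition}

Call a sentence $x$ a \emph{glut} if both $Tx$ and $T(\ud\neg x)$, and a \emph{gap} if neither. Throughout, the index $\star$ is empty or one of $\mathsf{cs},\mathsf{cp},\mathsf S$.

\begin{definition}[$\KF$-like theories]
$\KF\res$ is the classical theory consisting of $\PA$ and the truth axioms. $\KF_\star\res$ adds ``there is no glut'' for $\mathsf{cs}$, ``there is no gap'' for $\mathsf{cp}$, and the disjunction of the two for $\mathsf S$. Further:
\begin{itemize}
\item $\KF^{\mathsf{int}}_\star$ is $\KF_\star\res$ plus \emph{internal induction}, that is, induction on $z$ for $T(x[\dot z/v])$;
\item $\KF^{\mathsf{ti}}_\star$ is $\KF^{\mathsf{int}}_\star$ plus transfinite induction up to each $a$ for positive formulae;
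\item $\KF_\star$ is $\KF_\star\res$ plus induction for all $\mathcal L_T$-formulae.
\end{itemize}
\end{definition}

Only $\KF^{\mathsf{ti}}_\star$ is absent from \citet{CS}. It is contained in $\KF_\star$, since full induction proves transfinite induction up to each $a$ for all formulae \citep{Gen}. In these classical theories we define $F$ by
\begin{equation}\tag{D}
Fx\sse T(\ud\neg x)\lor\neg\Sent(x).
\end{equation}
With $F$ so eliminated, every $\varphi^+$ is positive. The next lemma is standard \citep[cf.][]{Can}.

\begin{lemma}\label{disq}
$\KF\res\vdash T\cor{\varphi(\dot{\vec x})}\sse\varphi^+(\vec x)$.
\end{lemma}
\begin{proof}
Induct along the definition of $\varphi^+$. Literals are handled by (T1) and (T2), since $\PA\vdash\val(\cor{t(\dot{\vec x})})=t(\vec x)$ for each term $t$. The other clauses are handled by (T3)--(T5).
\end{proof}

\begin{definition}[$\PKF$-like theories]
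$\PKF$ consists of the basic rules, the rule
\[
\frac{\varphi(u)\Then\varphi(u+1)}{\varphi(0)\Then\varphi(t)}\ (\mathrm{IND}),
\]
and all substitution instances of these initial sequents:
\begin{itemize}
\item[(a)] $\Then\varphi$ and $\neg\varphi\Then$, for each axiom $\varphi$ of $\PA$;
\item[(b)] $Tx\Then\Sent(x)$, and both $C,A\Then B$ and $C,B\Then A$ for each equivalence $A\sse B$ with condition $C$ in $(\mathrm{T1})$--$(\mathrm{T6})$;
\item[(c)] $\Sent(x),T(\ud\neg x)\Then\neg Tx$, \ $\Sent(x),\neg Tx\Then T(\ud\neg x)$, \ and \ $\neg\Sent(x)\Then\neg Tx$.
\end{itemize}
$\PKF_\star$ adds $(\neg\mathrm L)$ for $\mathsf{cs}$, $(\neg\mathrm R)$ for $\mathsf{cp}$, and $(\mathrm{GG})$ for $\mathsf S$. $\PKF_\star\res$ restricts $(\mathrm{IND})$ to arithmetical formulae. $\PKF^+_\star$ extends $\PKF_\star$ by
\[
\frac{\forall z\prec u\,\varphi(z)\Then\varphi(u)}{\Then\forall x\prec a\,\varphi(x)}\ (\mathrm{TI}).
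\]
\end{definition}

\begin{remark}
Castaldo and Stern do not list the last sequent of (c). It is the contrapositive of $Tx\Then\Sent(x)$, and their Lemmas 3.10(ii) and 3.11, on transparency and contraposition, presuppose it. Without it \eqref{main} would fail trivially. If $n$ is not a sentence, then $\KF\res\vdash T\cor{\neg T\bar n}$, while all other principles of $\PKF$ hold in Kripke's least fixed point with $T\bar n$ left undetermined.

The remaining differences are presentational. They let the premises of Cut have different side formulae, and they state part of (b) as pairs of left and right rules. Such a pair has the same axioms, in the sense of Definition~\ref{ax}, as our two sequents. Their rule of internal induction also has the hypothesis that $x$ is a formula with at most one free variable, which follows from $T(x[\dot z/v])$ by $(\mathrm{T0})$.
\end{remark}

\section{Reinhardt's Challenge}

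\begin{definition}
The \emph{significant inferences} of a classical theory $\mathrm{Th}$ are
\[
\mathrm{Th}\,\SI:=\{\Gamma\Then\Delta\mid\mathrm{Th}\vdash\textstyle\bigwedge T\cor\Gamma\to\bigvee T\cor\Delta\}.
\]
We identify a calculus with its set of derivable sequents. The pair $(\PKF^\circ,\KF^\circ)$ ranges over
\[
(\PKF_\star\res,\ \KF_\star\res),\qquad(\PKF_\star,\ \KF^{\mathsf{int}}_\star),\qquad(\PKF^+_\star,\ \KF^{\mathsf{ti}}_\star).
\]
\end{definition}

The first eight pairs are those of Castaldo and Stern. In the last four they have $\KF_\star$ where we have $\KF^{\mathsf{ti}}_\star$.

\subsection{From non-classical rules to classical axioms}\label{short}

\begin{definition}\label{ax}
The \emph{axiom} of a rule with premises $S_1,\dots,S_n$ and conclusion $S$, taken without side formulae, is the universal closure of
\[
\forall u\,(S_1^+\land\dots\land S_n^+)\to S^+ .
\]
We omit $\forall u$ if there is no eigenvariable. $\Ax(\mathsf C)$ is the set of axioms of the rules of $\mathsf C$, with $F$ treated as primitive.
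\end{definition}

\begin{lemma}[Main Lemma]\label{complete}
For every calculus $\mathsf C$, we have $\mathsf C\vdash S$ iff $S^+$ is a classical consequence of $\Ax(\mathsf C)$.
\end{lemma}
\begin{proof}
From left to right, each rule preserves validity in a model of its axiom. Indeed, take an assignment that makes the translated side formulae true on the left and false on the right. It does so for every value of $u$. If the premises are valid, it therefore satisfies $\forall u\bigwedge_i S_i^+$, and hence the translated conclusion.

Conversely, let $S=(\Gamma_0\Then\Delta_0)$ be underivable. List the rules of $\mathsf C$, without side formulae, so that each occurs infinitely often. We build an increasing sequence of underivable sequents $\Gamma_n\Then\Delta_n$. If the conclusion of the $n$th rule is contained in $\Gamma_n\Then\Delta_n$, make its eigenvariable fresh and add $\Gamma_n,\Delta_n$ as side formulae. The conclusion is now $\Gamma_n\Then\Delta_n$ itself, so some premise is underivable; take it as the next sequent. Otherwise change nothing.

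Let $\Gamma_\omega,\Delta_\omega$ be the unions. Call $\Pi\Then\Sigma$ \emph{refuted} if $\Pi\subseteq\Gamma_\omega$ and $\Sigma\subseteq\Delta_\omega$. By construction:
\begin{itemize}
\item[$(*)$] If the conclusion of a rule is refuted, then the rule has a premise that is refuted, for some choice of the eigenvariable.
\end{itemize}
By (Cut), every formula lies in $\Gamma_\omega$ or in $\Delta_\omega$. By (Id), no literal lies in both. By (Ref) and (Rep), the relation $(s=t)\in\Gamma_\omega$ is a congruence on terms that respects membership of literals in $\Gamma_\omega$. Let $N$ be the quotient. Let $T$ hold of the class of $t$ iff $Tt\in\Gamma_\omega$, let $F$ hold of it iff $\neg Tt\in\Gamma_\omega$, and assign to each variable its own class.

Then $\varphi^+$ is true in $N$ for $\varphi\in\Gamma_\omega$, and false for $\varphi\in\Delta_\omega$. For $s=t$, $Tt$ and $\neg Tt$ this holds by definition. Every other formula has a left and a right basic rule, and $(*)$ for these rules gives the induction step. For example, $\forall v\varphi\in\Gamma_\omega$ puts every $\varphi(t)$ in $\Gamma_\omega$, while $\forall v\varphi\in\Delta_\omega$ puts some $\varphi(u)$ in $\Delta_\omega$.

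So a sequent is refuted iff its translation is false in $N$. In particular $S^+$ is false. Every element of $N$ is denoted by a term and the rules are closed under substitution, so $(*)$ says that $N\models\Ax(\mathsf C)$.
\end{proof}

\begin{lemma}\label{read}
$\Ax(\PKF^\circ)$ is logically equivalent to $\KF^\circ+(\mathrm D)$.
\end{lemma}
\begin{proof}
We go through the rules.
\begin{itemize}
\item The axioms of the basic rules are logically valid.
\item The sequents (a) and (b) contain only positive formulae. So they yield exactly $\PA$ and the truth axioms.
\item The sequents (c) say that $Fx\sse T(\ud\neg x)$ if $x$ is a sentence, and that $Fx$ holds otherwise. This is (D).
\item $(\neg\mathrm L)$, $(\neg\mathrm R)$ and (GG) yield $\neg(Tx\land Fx)$, $Tx\lor Fx$ and $Tx\land Fx\to Ty\lor Fy$; instances involving identities are valid. Given (D) and (T0), these are the axioms for $\mathsf{cs}$, $\mathsf{cp}$ and $\mathsf S$.
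\item (IND) for $\varphi$ yields induction for $\varphi^+$. For arithmetical $\varphi$ this is in $\PA$. For arbitrary $\varphi$ it follows from internal induction by Lemma~\ref{disq}, and internal induction is itself the case $\varphi(z)=T(x[\dot z/v])$.
\item (TI) yields transfinite induction up to each $a$ for the formulae $\varphi^+$. Up to equivalence these are the positive formulae.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}[\textsc{Reinhardt's Challenge}]\label{challenge}
$\PKF^\circ=\KF^\circ\SI$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{complete} and~\ref{read}, $\PKF^\circ\vdash S$ iff $\KF^\circ\vdash S^+$. By Lemma~\ref{disq}, this holds iff $S\in\KF^\circ\SI$.
\end{proof}

\subsection{Full induction: a counterexample}\label{counter}

Proposition~\ref{challenge} gives $\PKF^+_\star\subseteq\KF_\star\SI$. We now show that the inclusion is proper.\footnote{The gap in \citet{CS} is in their Lemma~4.12. In the quantifier case the induction hypothesis is applied to a sequent with a free variable, although the infinitary derivation supplies only its closed instances, each with a derivation of its own. To run the induction inside the theory, one would apply (TI) to a claim of the form ``if these are true, one of those is true'', which is not positive.} The idea is that $\PKF^+_\star$ cannot remove a double negation uniformly under quantifier prefixes of arbitrary length.

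Identify numbers with finite sequences, and write $|s|$ for the length of $s$. By diagonalization, take a term $d(v)$ such that, provably, $d(s)$ is the sentence $\tau_s:=T(d(\bar s))$. Thus the $\tau_s$ are distinct truth-tellers. Define formulae by primitive recursion on $j$, with fresh bound variables at each step:
\begin{align*}
P_0(v)&:=T(\ud\neg\ud\neg d(v)),&P_{j+1}(v)&:=\exists x\forall y\,P_j(v\cat x\cat y),\\
Q_0(v)&:=T(d(v)),&Q_{j+1}(v)&:=\exists x\forall y\,Q_j(v\cat x\cat y).
\end{align*}
Let $\gamma:=\exists j\,T\cor{P_j(\nil)}$ and $\delta:=\exists j\,T\cor{Q_j(\nil)}$.

\begin{lemma}\label{kfproves}
$\KF\vdash T\cor\gamma\to T\cor\delta$.
\end{lemma}
\begin{proof}
In $\KF$, prove $\forall s\,(T\cor{P_j(\dot s)}\to T\cor{Q_j(\dot s)})$ by induction on $j$. The base case uses (T2) and (T3), and the step uses (T3), (T5) and (T6). Then apply Lemma~\ref{disq} to $\gamma$ and $\delta$.
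\end{proof}

The countermodel is built by forcing. Fix $k\geq1$. A \emph{node} is a sequence of length at most $2k$. A \emph{condition} is a map $p$ from a finite non-empty set of nodes, closed under initial segments, to the \emph{tags} $0,\half,1$, such that wherever defined
\[
p(s\cat n)\leq p(s)\ \text{ if $|s|$ is even},\qquad p(s\cat n)\geq p(s)\ \text{ if $|s|$ is odd}.
\]
A condition can be extended to any node by giving each new node its parent's tag. The \emph{depth} of $p$ is the greatest length of a node tagged $\half$, or $0$ if there is none. Write $p\sqsubseteq q$ if $p$ and $q$ have the same domain and $p\leq q$ pointwise. ``Upward closed'' and ``downward closed'' refer to $\sqsubseteq$.

For a set $U$ of conditions, let $-U$ be the set of conditions with no extension in $U$. The sets closed under extension that satisfy $U={-}{-}U$ form a complete Boolean algebra $\mathbb B$. Its complement is $-$, its meets are intersections, and its joins are $\bigvee U_n={-}{-}\bigcup U_n$. Put
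\[
[s\geq i]:=-\{q\mid q(s)\text{ is defined and }q(s)<i\}\in\mathbb B .
\]

\begin{lemma}\label{tags}\leavevmode
\begin{itemize}
\item[(i)] If $U$ is upward (downward) closed, then $-U$ is downward (upward) closed. Hence each $[s\geq i]$ is upward closed, and so are meets and joins of upward closed elements of $\mathbb B$.
\item[(ii)] Let $U$ be upward or downward closed. If $p$ has depth $m$ and has an extension in $U$, then it has one in $U$ of depth at most $m+1$.
\item[(iii)] Let $|s|<2k$. Then $[s\geq i]$ equals $\bigvee_n[s\cat n\geq i]$ if $|s|$ is even, and $\bigwedge_n[s\cat n\geq i]$ if $|s|$ is odd.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $p\sqsubseteq q$ and $p'\supseteq p$. Extend $q$ to the domain of $p'$ by setting $q'(s\cat n):=\max(p'(s\cat n),q'(s))$ at new nodes. Then $p'\sqsubseteq q'$. Also $q'$ is a condition: for odd $|s|$ this is immediate, and for even $|s|$ we have $p'(s\cat n)\leq p'(s)\leq q'(s)$. So if $U$ is upward closed and $p$ has an extension in $U$, then $q$ has one too. The other case is symmetric, with $\min$ for $\max$.

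(ii) Let $q\supseteq p$ lie in an upward closed $U$, and let $\ell$ be the even one of $m+1$, $m+2$. Change every tag $\half$ of $q$ at length $\geq\ell$ to $1$. Inequalities between nodes of length $\geq\ell$ are preserved. So are those between lengths $\ell-1$ and $\ell$, because $\ell-1$ is odd and tags only rise. The result extends $p$, lies in $U$, and has depth less than $\ell$. For downward closed $U$, take $\ell$ odd and change $\half$ to $0$.

(iii) It suffices to compare the two sides at conditions $p$ defined at $s$. In every extension of $p$, the tags of the children of $s$ are bounded by $p(s)$, from above if $|s|$ is even and from below if it is odd. Moreover, every extension can be extended by a new child with tag exactly $p(s)$.
\end{proof}

Next we run Kripke's construction in $\mathbb B$, with one deliberate defect. For $e:\omega\to\mathbb B$ and a sentence $\varphi$, let $\|\varphi\|_e$ be the Boolean value of $\varphi^+$ in $\mathbb N$ when each $T\bar n$ has value $e(n)$ and $F$ is given by (D). This value is obtained from $0$, $1$ and values of $e$ by meets and joins. Put
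\[
z(\tau_s):=[s\geq1],\qquad z(\neg\neg\tau_s):=[s\geq\half]\qquad\text{for }|s|=2k,
\]
and $z(\varphi):=0$ for all other sentences. Let $e_0:=0$ and $e_{\alpha+1}(\varphi):=\|\varphi\|_{e_\alpha}\lor z(\varphi)$. Take joins at limits, and give non-sentences the value $0$ throughout. The sequence increases to a fixed point $e$, and we write $\|\varphi\|$ for $\|\varphi\|_e$. By Lemma~\ref{tags}(i), all these values are upward closed.

\begin{lemma}\label{values}\leavevmode
\begin{itemize}
\item[(i)] $e(\varphi)=\|\varphi\|$, except that $e(\neg\neg\tau_s)=[s\geq\half]$ and $\|\neg\neg\tau_s\|=[s\geq1]$ when $|s|=2k$.
\item[(ii)] $\|\varphi\|\land\|\neg\varphi\|=0$.
\item[(iii)] $\|\gamma\|\geq[\nil\geq\half]$ and $\|\delta\|=[\nil\geq1]$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\|\tau_s\|_{e_\alpha}=e_\alpha(\tau_s)$ and $\|\neg\tau_s\|_{e_\alpha}=e_\alpha(\neg\tau_s)$. Hence $e(\tau_s)=z(\tau_s)$ and $e(\neg\tau_s)=e(\neg\neg\neg\tau_s)=0$. Now (i) follows from $e(\varphi)=\|\varphi\|\lor z(\varphi)$.

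For (ii), we show by induction on $\alpha$ that $e_\alpha(\varphi)\land e_\alpha(\neg\varphi)=0$ for all $\varphi$. If this holds at $\alpha$, then $\|\varphi\|_{e_\alpha}\land\|\neg\varphi\|_{e_\alpha}=0$ by induction on $\varphi$. Adding $z$ does no harm: if $z$ is non-zero at one of $\varphi,\neg\varphi$, the other is $\neg\tau_s$ or $\neg\neg\neg\tau_s$ and has value $0$. At limits, use distributivity.

For (iii), let $|s|+2j=2k$. Induction on $j$, using Lemma~\ref{tags}(iii), gives $\|P_j(\bar s)\|=[s\geq\half]$ and $\|Q_j(\bar s)\|=[s\geq1]$. Take $s=\nil$ and $j=k$. For $j\neq k$ we have $\|Q_j(\nil)\|=0$, since $e(\tau_s)=0$ whenever $|s|\neq2k$.
\end{proof}

The defect involves only the tag $\half$ at nodes of length $2k$. By Lemma~\ref{tags}(ii), each demand on a model pushes that tag just one level deeper. So if $k$ is nonstandard, countably many demands never expose the defect.

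\begin{lemma}\label{model}
There is a model $(M,E)$ of $\KF_{\mathsf{cs}}\res$ with $\gamma\in E$ and $\delta\notin E$ that satisfies induction, and transfinite induction along $\prec$, for all positive and all negative formulae.
\end{lemma}
\begin{proof}
Expand $\mathbb N$ by the relation $p\in\|\varphi\|$ between $k$, $p$ and $\varphi$. Let $M$ be a countable proper elementary extension, and fix a nonstandard $k\in M$. The recursive clauses for $\|\cdot\|$, and Lemmas~\ref{tags} and~\ref{values}, hold in $M$ for definable sets. Here ``definable'' allows parameters and the new relation.

A \emph{demand} consists of an ordering $\lhd$, which is either $<$ on $M$ or $\prec$ on the notations, and a family $(U_x)$ indexed by its field. The family must have the form $(\|f(x)\|)$ or $(-\|f(x)\|)$ for a definable sentence-valued function $f$. There are countably many demands.

We build conditions $p_0\subseteq p_1\subseteq\cdots$ of $M$, each of standard depth. Let $p_0$ tag only $\nil$, with $\half$. At stage $i$ consider the $i$th demand. If $p_i$ has no extension in any $U_x$, put $p_{i+1}:=p_i$. Otherwise take the $\lhd$-least $x$ for which it has one; this $x$ exists by elementarity. By Lemma~\ref{tags}(ii), we can choose $p_{i+1}\supseteq p_i$ in $U_x$ of standard depth.

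Say that a set is \emph{met} if it contains some $p_i$. For every demand:
\begin{itemize}
\item[$(\dagger)$] Either there is a $\lhd$-least $x$ such that $U_x$ is met, or a single $p_i$ lies in all the $-U_x$.
\end{itemize}
Constant families show that exactly one of $\|\varphi\|$ and $-\|\varphi\|$ is met. Applying $(\dagger)$ to $(\|f(x)\|)$ shows that $\bigvee_x\|f(x)\|$ is met iff some $\|f(x)\|$ is. Applying it to $(-\|f(x)\|)$ shows that $\bigwedge_x\|f(x)\|$ is met iff every $\|f(x)\|$ is.

Let $E$ be the set of sentences $\varphi$ of $M$ such that $\|\varphi\|$ is met. The recursive clauses for $\|\cdot\|$ now give (T0), (T1) and (T3)--(T5). (T6) holds because $\|\varphi(t)\|$ depends only on the value of $t$.

For (T2) we need $e(\varphi)$ to be met iff $\|\varphi\|$ is. By Lemma~\ref{values}(i), it suffices to show that $p_i\in[s\geq\half]$ implies $p_i\in[s\geq1]$ when $|s|=2k$. Suppose $p_i\notin[s\geq1]$. Then $p_i$ has an extension in the downward closed set $\{q\mid q(s)<1\}$, and hence one of standard depth. As $|s|$ is nonstandard, that extension tags $s$ with $0$. So $p_i\notin[s\geq\half]$.

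By Lemma~\ref{values}(ii) there is no glut, so $(M,E)\models\KF_{\mathsf{cs}}\res$. By Lemma~\ref{values}(iii) and the choice of $p_0$, we have $\gamma\in E$ and $\delta\notin E$. Finally, by Lemma~\ref{disq} every positive formula with parameters defines a set $\{x\mid f(x)\in E\}$ with $f$ definable in $M$. By $(\dagger)$, this set and its complement each have a $\lhd$-least element if they meet the field of $\lhd$. This gives the induction principles.
\end{proof}

\begin{proposition}\label{false}
$\PKF^+_\star\neq\KF_\star\SI$ for every $\star$. For $\PKF^+$ and $\PKF^+_{\mathsf S}$ this remains so if contraposition, from $\Gamma\Then\Delta$ to $\neg\Delta\Then\neg\Gamma$, is added as a rule.
\end{proposition}
\begin{proof}
If $\star\neq\mathsf{cp}$, then $(M,E)\models\KF^{\mathsf{ti}}_\star$. So $\PKF^+_\star$ does not derive $\gamma\Then\delta$, by Proposition~\ref{challenge}. By Lemma~\ref{kfproves}, this sequent is in $\KF_\star\SI$.

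For the rest we use the duality of \citet{Can}: replace $Tx$ everywhere by $\neg Fx$. Over $\KF\res$ this turns $Fx$ into $\neg Tx$, and therefore $\varphi^+$ into $\neg(\neg\varphi)^+$. It preserves the truth axioms, exchanging the two halves of (T1), (T2), (T4) and (T5). It also exchanges gluts with gaps, and positive formulae with negative ones.

Dualizing Lemma~\ref{kfproves} shows that $\neg\delta\Then\neg\gamma$ is in $\KF\,\SI$. The dual of $(M,E)$ is a model of $\KF^{\mathsf{ti}}_{\mathsf{cp}}$ in which the translation of this sequent fails. This settles $\star=\mathsf{cp}$.

Lastly, let $K$ be $\KF^{\mathsf{ti}}_{\mathsf S}$ together with the duals of its axioms. The set $\{S\mid K\vdash S^+\}$ is closed under the rules of $\PKF^+_{\mathsf S}$ by the first paragraph of the proof of Lemma~\ref{complete}, and under contraposition by duality. It omits $\gamma\Then\delta$, because $(M,E)\models K$.
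\end{proof}

\subsection{Transfinite induction for inferences}\label{fix}

Under (TI) the induction hypothesis is a formula. The remedy is to let it be a sequent.

\begin{definition}
Let $\varphi(x),\psi(x)$ be formulae and $o(x)$ a term, with no other free variables. Call $\varphi\Then\psi$ \emph{progressive along $o$} if, for a new constant $c$, the sequent $\varphi(c)\Then\psi(c)$ is derivable in $\PKF_\star$ from the additional initial sequents
\[
o(t)\prec o(c),\ \varphi(t)\Then\psi(t)\qquad(t\text{ any term}).
\]
$\PKF^{\Then}_\star$ extends $\PKF_\star$ by the initial sequents $o(t)\prec a,\ \varphi(t)\Then\psi(t)$, for all such $\varphi,\psi,o$ and all $t,a$.
\end{definition}

Here we follow Castaldo and Stern in passing through $\omega$-logic. Like them, we quote the formalized ordinal analysis of arithmetic with a free predicate \citep{Schw,Buc}.

\begin{fact}\label{omega}
Let $\Theta$ be a finite set of $\mathcal L_T$-sentences in negation normal form. Suppose $\bigvee\Theta$ is provable in $\PA$ with induction for all of $\mathcal L_T$. Then $\Theta$ has a cut-free derivation in one-sided $\omega$-logic, with a repetition rule, such that:
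\begin{itemize}
\item its nodes, their sequents and their ordinal labels are primitive recursive;
\item $\PA$ proves that it is locally correct, that labels decrease from conclusions to premises, and that all labels lie below some fixed $a$.
\end{itemize}
\end{fact}

\begin{proposition}\label{repair}
$\PKF^{\Then}_\star=\KF_\star\SI$ for every $\star$.
\end{proposition}
\begin{proof}
Write $\chi$ for $\varphi^+\to\psi^+$. By Lemmas~\ref{complete} and~\ref{read}, $\varphi\Then\psi$ is progressive along $o$ iff
\begin{equation}\label{prog}
\KF^{\mathsf{int}}_\star\vdash\forall x\,(o(x)\prec o(y)\to\chi(x))\to\chi(y).
\end{equation}
Let $K$ be $\KF^{\mathsf{int}}_\star$ plus the sentences $\forall x\,(o(x)\prec a\to\chi(x))$ for all $\chi,o$ satisfying \eqref{prog}. As in Proposition~\ref{challenge}, $\PKF^{\Then}_\star=K\,\SI$. Since $\KF_\star$ proves transfinite induction up to each $a$, it contains $K$. It remains to show $\KF_\star\SI\subseteq K\,\SI$.

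Let $\Gamma\Then\Delta$ be in $\KF_\star\SI$. The axioms of $\KF_\star\res$ beyond $\PA$ can be written as finitely many sentences $\forall\vec x(A\to B)$ with $A,B$ positive. Let $\Theta$ consist of their negations and the universal closure of $\bigwedge T\cor\Gamma\to\bigvee T\cor\Delta$. Apply Fact~\ref{omega}, and let $o$ be the ordinal labelling.

Every sentence in the derivation is a closed instance of one of finitely many subformulae. So the usual partial truth definition applies to these sentences, and its Tarski clauses need no induction involving $T$. Let $\theta$ be the universal closure just mentioned. We distinguish three kinds of sentences at a node:
\begin{itemize}
\item positive or negative sentences;
\item instances of $\exists\vec x(A\land\neg B)$ with some or all quantifiers removed, which $\KF_\star\res$ proves false;
\item the remaining instances of subformulae of $\theta$, which are built from $T$-literals by $\lor$ and $\forall$.
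\end{itemize}
By inverting $\forall$ and $\lor$ at the root, with the free variables of $\Gamma,\Delta$ as numerical parameters recorded in the nodes, we may assume that the third kind does not occur and that the root carries $\neg T\cor\Gamma$ and $T\cor\Delta$ instead of $\theta$. (If $\Gamma,\Delta$ consist of sentences, as in \eqref{main}, simply put these literals into $\Theta$ from the start.)

Let $\varphi(x)$ say that $x$ is a node all of whose negative sentences are false. Let $\psi(x)$ say that some positive sentence at $x$ is true. Both formulae are positive. Provably in $\KF_\star\res$, $\chi(x)$ says that if $x$ is a node, then some sentence at $x$ is true. The axioms of $\omega$-logic are true and its rules preserve truth, so \eqref{prog} holds. Hence $K$ proves $\chi$ at the root, which gives $\bigwedge T\cor\Gamma\to\bigvee T\cor\Delta$.
\end{proof}

\subsection{Generalized Reinhardt Problem}\label{grp}

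Castaldo and Stern derive their Proposition~4.18 from \eqref{main}. Their weakening argument works without it, and so covers full induction too.

\begin{proposition}
Let $\mathrm{Th}$ be a $\KF$-like theory, formulated as a classical sequent calculus with side formulae. If $\Gamma\Then\Delta$ is in $\mathrm{Th}\,\SI$, then $T\cor\Gamma\Then T\cor\Delta$ has a $\mathrm{Th}$-derivation all of whose nodes are in $\mathrm{Th}\,\SI$.
\end{proposition}
\begin{proof}
Take any derivation, rename eigenvariables if necessary, and add $T\cor\Gamma$ and $T\cor\Delta$ as side formulae throughout. By Lemma~\ref{disq}, $T\cor\Gamma\Then T\cor\Delta$ is itself significant. Hence so is every sequent that contains it.
\end{proof}

\section{Conclusion}

A $\PKF$-like calculus derives exactly the sequents whose translations follow classically from its rules, read as axioms. For restricted and internal induction those axioms are the expected $\KF$-like theory, and the theorem of Castaldo and Stern follows at once. For $\PKF^+_\star$ they give transfinite induction for positive formulae only, which misses an inference that $\KF$ obtains by one ordinary induction. Their proposal to move from sentences to inferences can still be carried out for $\KF$, provided the same move is made in the induction principle.

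\end{document}
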